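\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\def\R{\mathbb{R}}
\def\g{\gamma} \def\d{\delta} \def\e{\varepsilon} \def\k{\kappa}
\def\la{\lambda} \def\s{\sigma} \def\D{\Delta}
\def\ip#1#2#3{\left<#1,#2;\,#3\right>}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{Weak and very weak rough CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all inclusions between the rough CAT($\k$) classes of Buckley
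and Falk. For $\k<0$ each of them is the class of Gromov hyperbolic length
spaces. For $\k=0$ the full, weak, and very weak classes are distinct, and
the weaker conditions give the CAT(0) inequality with an error whose sharp
order is the square root of the size of the triangle.
\end{abstract}

\maketitle

\setlength\parskip{\smallskipamount}
\setlength\parindent{0pt}

\section{Introduction}

The CAT($\k$) inequality can be imposed on all pairs of points of a triangle,
on a vertex and a point of the opposite side, or only on a vertex and the
midpoint of the opposite side. All three choices define the same spaces.
Buckley and Falk \cite{BF1} allowed a bounded additive error in each of them,
and so obtained the \emph{rough}, \emph{weak rough}, and \emph{very weak
rough} CAT($\k$) spaces; as usual we abbreviate ``rough CAT'' to rCAT. Their
Theorem~3.9 shows that for $\k<0$ the first two classes consist of the Gromov
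hyperbolic length spaces. It leaves three implications undecided: whether
very weak implies weak for $\k<0$, whether it does so for $\k=0$, and whether
weak rCAT(0) implies rCAT(0). In this paper we prove the first implication
and disprove the other two.

Each of the three conditions for $\k=0$ has a role of its own. The full
condition underlies the boundary theory of \cite{BF2}, where the two
questions for $\k=0$ are raised again. The very weak condition is the
bolicity of Kasparov and Skandalis \cite{KS} in the setting of length spaces;
see \cite{BK} and \cite[Proposition~3.11]{BF1}. The weak condition amounts to
a rough $4$-point condition. The strongest earlier result on these questions
that we know of is due to Buckley and Hanson \cite{BHn}, who showed that for
each $n\ge5$ a rough $n$-point condition characterizes rCAT(0), and left the
case $n=4$ open. Our examples show that their theorem fails for $n=4$. This
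contrasts with Toyoda's theorem \cite{T} that Gromov's exact cycle condition
on four points implies the one on $n$ points in every metric space.

We also measure the gaps between the conditions. In a very weak rCAT(0)
space, a triangle of size $D$ satisfies the full comparison inequality with
an error $O(\sqrt D)$. This order is attained in a weak rCAT(0) space, and in
a very weak rCAT(0) space it is attained even when one of the two points is a
vertex. Thus each of the two steps separately costs as much as both together.
Sublinear errors in the CAT(0) inequality were studied by Kar \cite{Kar}, and
an upper bound of square root order appears in the work of Durham, Minsky,
and Sisto \cite{DMS} on hierarchically hyperbolic spaces.

After recalling the definitions in Section~\ref{S:prelims}, we state the main
result, Theorem~\ref{T:main}, in Section~\ref{S:basic} and prove it for
$\k<0$. In that case the very weak condition says roughly that two balls of
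equal radius intersect in a ball. The closest earlier results are the
characterizations of hyperbolicity by Chatterji and Niblo \cite{CN} and
Wenger \cite{W}, which use balls of arbitrary radii. Section~\ref{S:good}
contains the square root bound and some criteria for verifying the weak and
very weak conditions.

The examples, which are the main contribution, occupy
Section~\ref{S:examples}. They are built from rectangles of height $r$ and
length of order $r^2$, whose Euclidean metric is changed by a bounded amount.
This is enough to move nearly horizontal geodesics by a distance of order
$r$. In the first example these geodesics are refracted at a vertical
segment. Refraction destroys the convexity of the distance between two
geodesics, but we arrange that a detour from a single geodesic still costs
essentially as much as in the plane. In the second example the segment also
acts as a weak lens. The lens is detected only by geodesics whose midpoints
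lie far away from it.

\section{Preliminaries}\label{S:prelims}

We use the terminology of \cite{BF1}, and refer to \cite{BrH} for standard
facts about CAT($\k$) and hyperbolic spaces. The symbols $\wedge$ and $\vee$
denote minimum and maximum. Throughout, $-\infty\le\k\le0$. The model space
$M^2_\k$ is the plane of constant curvature $\k$ if $\k$ is finite, and a
tree made of four rays with a common origin if $\k=-\infty$. Its distance is
written $|a-b|$, and we read $1/\sqrt{-\k}$ as $0$ for $\k=-\infty$.

Let $(X,d)$ be a length space. An \emph{$h$-short segment} $[y,z]_h$ is a
path from $y$ to $z$ of length at most $d(y,z)+h$. Three such segments
joining $x,y,z$ form an \emph{$h$-short triangle}. Its \emph{comparison
triangle} in $M^2_\k$ has vertices $\bar x,\bar y,\bar z$ with the same
mutual distances. A point $\bar u\in[\bar y,\bar z]$ is a \emph{comparison
point} for $u\in[y,z]_h$ if $|\bar y-\bar u|\le\len[y,u]_h$ and
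$|\bar u-\bar z|\le\len[u,z]_h$. For points $u,v$ on different sides, with
comparison points $\bar u,\bar v$, we call $d(u,v)-|\bar u-\bar v|$ a
\emph{defect} of the triangle.

\begin{defn}
The space $X$ is \emph{$C$-rCAT$(\k;*)$} if there is a function
$H:X^3\to(0,\infty)$ such that all defects of all $H(x,y,z)$-short triangles
with vertices $x,y,z$ are at most $C$. It is \emph{$C$-rCAT$(\k)$} if one can
use the \emph{standard} function
$$ H(x,y,z)=1/(1\vee d(x,y)\vee d(x,z)\vee d(y,z))\,. $$
The \emph{weak} versions bound only the defects with $v=x$ and
$u\in[y,z]_h$. The \emph{very weak} versions bound only those for which, in
addition, $\bar u$ is the midpoint of $[\bar y,\bar z]$.
\end{defn}

A geodesic triangle is $h$-short for every $h$. Hence geodesic triangles with
unbounded defects rule out both the starred and the unstarred condition.

The \emph{Gromov product} is $\ip yzx=(d(x,y)+d(x,z)-d(y,z))/2$. A metric
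space is \emph{$\d$-hyperbolic} if $\ip xzw\ge\ip xyw\wedge\ip yzw-\d$ for
all $x,y,z,w$. A geodesic polygon is \emph{$\d$-slim} if each side lies
within distance $\d$ of the union of the others. A geodesic space with
$\d$-slim triangles is hyperbolic, with constant at most an absolute multiple
of $\d$ \cite[III.H.1]{BrH}.

A metric space satisfies a \emph{rough $n$-point condition} if there is $C$
such that for all points $x_1,\dots,x_n=x_0$ there are
$\bar x_1,\dots,\bar x_n=\bar x_0\in\R^2$ with
$d(x_{i-1},x_i)=|\bar x_{i-1}-\bar x_i|$,
$d(x_1,x_i)\le|\bar x_1-\bar x_i|$, and
$d(x_i,x_j)\le|\bar x_i-\bar x_j|+C$ for all $i,j$. We need the following
known results.

\begin{thm}\label{T:known}
Let $X$ be a length space.
\begin{enumerate}
\item If $X$ is $\d$-hyperbolic, then it is $C$-rCAT$(\k)$ for all $\k\le0$,
with $C$ depending only on $\d$ \cite[Theorem~3.18]{BF1}.
\item $X$ is weak rCAT$(0)$ if and only if it satisfies a rough $4$-point
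condition \cite[Theorem~3.18]{BF1}.
\item For each $n\ge5$, $X$ is rCAT$(0)$ if and only if it satisfies a rough
$n$-point condition \cite[Theorem~1.1]{BHn}.
\end{enumerate}
\end{thm}

We write $X^\omega$ for the ultralimit of the constant sequence $X$, with a
fixed base point and a non-principal ultrafilter. It contains $X$
isometrically. It is geodesic when $X$ is a length space, since limits of
$(1/n)$-short segments are geodesics.

Finally, let $x,y,z\in X$, $\ell=d(y,z)$, and $0\le s\le1$. The distance from
$\bar x$ to $(1-s)\bar y+s\bar z$ in the Euclidean comparison triangle is the
number $\D=\D_s(x;y,z)\ge0$ given by
\begin{equation}\label{E:Delta}
\D^2=(1-s)\,d(x,y)^2+s\,d(x,z)^2-s(1-s)\ell^2\,.
\end{equation}
In terms of the \emph{excess} $e=d(x,y)+d(x,z)-\ell$, this becomes
\begin{equation}\label{E:taunu}
\begin{gathered}
\D^2=\tau^2+\nu^2\,,\qquad\text{where}\\
\tau=(1-s)\,d(x,y)-s\,d(x,z)\,,\qquad \nu=\sqrt{s(1-s)\,e\,(e+2\ell)}\,.
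\end{gathered}
\end{equation}
A bounded change in the distances changes $\tau$ by a bounded amount. Thus
the difficulty in estimating $\D$ lies in estimating the excess.

\section{Rough CAT($\k$) spaces: the classification}\label{S:basic}

In this section we state our main theorem and prove its first part.

\begin{thm}\label{T:main}
\mbox{}
\begin{enumerate}
\item For $-\infty\le\k<0$, the rCAT$(\k)$, weak rCAT$(\k)$, and very weak
rCAT$(\k)$ classes, starred or not, all equal the class of Gromov hyperbolic
length spaces. A very weak $C$-rCAT$(\k;*)$ space is
$c\,(C+1/\sqrt{-\k})$-hyperbolic, for an absolute constant $c$.
\item For $\k=0$, both inclusions in
$$ \text{rCAT}(0)\ \subset\ \text{weak rCAT}(0)\ \subset\
   \text{very weak rCAT}(0) $$
are strict. There are proper geodesic spaces $Z^0$ and $Z^1$, each roughly
isometric to a CAT$(0)$ space, such that $Z^0$ is weak rCAT$(0)$ but not
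rCAT$(0;*)$, and $Z^1$ is very weak rCAT$(0)$ but not weak rCAT$(0;*)$.
\item In a very weak $C$-rCAT$(0;*)$ space, let $T$ be an $h$-short triangle
whose vertices have mutual distances at most $D$, where $h\le1/(1\vee D)$.
Then every defect of $T$ is at most
$$ 12\sqrt{(C+1)(D+1)}\,. $$
Conversely, for all sufficiently large $D$, each of $Z^0$ and $Z^1$ contains
a geodesic triangle with sides at most $D$ and a defect at least
$\sqrt D/200$. In $Z^1$, one of the two points can be taken to be a vertex.
\end{enumerate}
\end{thm}

Part (a) is proved at the end of this section, and the upper bound in (c) is
Theorem~\ref{T:sqrt}. The remaining statements are proved in
Section~\ref{S:examples}. Combining (b) with Theorem~\ref{T:known}, we answer
the question of Buckley and Hanson.

\begin{cor}
There is a proper geodesic space that satisfies a rough $4$-point condition,
but satisfies a rough $n$-point condition for no $n\ge5$.
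\end{cor}

We begin by replacing short segments with geodesics. Let $\med_\k(a,b,\ell)$
be the length of the median to the side of length $\ell$ in a triangle in
$M^2_\k$ with sides $a,b,\ell$. This is a continuous function, and
$\med_\k(\ell/2,\ell/2,\ell)=0$.

\begin{lem}\label{L:mid}
Let $X$ be very weak $C$-rCAT$(\k;*)$. If $x,y,z\in X^\omega$ and $m$ is the
midpoint of any geodesic $[y,z]$, then
$$ d(x,m)\le\med_\k(d(x,y),d(x,z),d(y,z))+2C\,. $$
\end{lem}

\begin{proof}
Represent the four points by sequences $x_n,y_n,z_n,m_n$. Put
$h_n=H(x_n,y_n,z_n)\wedge H(m_n,y_n,z_n)$, and let $m_n'$ bisect the length
of an $h_n$-short segment from $y_n$ to $z_n$. The midpoint of the comparison
side is a comparison point for $m_n'$. So for both $p=x_n$ and $p=m_n$,
$$ d(p,m_n')\le\med_\k(d(p,y_n),d(p,z_n),d(y_n,z_n))+C\,. $$
Add these two inequalities and pass to the limit.
\end{proof}

The next proof has two steps. Bisection shows that triangles are
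logarithmically slim. The logarithm is then removed by cutting a large
triangle down to a small polygon. The second step is a form of Gromov's
principle that sublinear slimness implies hyperbolicity; see Frigerio and
Sisto \cite{FS}. We give the details in order to keep track of the constant.

\begin{thm}\label{T:hyp}
Let $X$ be a geodesic space and $K>0$. Suppose that
\begin{equation}\label{E:MK}
d(x,m)\le \bigl(d(x,y)\vee d(x,z)\bigr)-d(y,z)/2+K
\end{equation}
whenever $x\in X$ and $m$ is the midpoint of a geodesic $[y,z]$. Then all
geodesic triangles in $X$ are $60K$-slim.
\end{thm}

\begin{proof}
If $d(x,y)\le d(x,z)$, then \eqref{E:MK} gives $\ip ymx\le\ip yzx+K/2$. So
one of the halves of $[y,z]$ increases the Gromov product by at most $K/2$.
Suppose that $d(y,z)\le2^nK$. After $n$ bisections we reach a segment of
length at most $K$, whose endpoint $p$ nearer to $x$ satisfies
\begin{equation}\label{E:bisect}
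d(x,p)\le\ip yzx+E\,,\qquad E:=(n+1)K/2\,.
\end{equation}
Now consider a triangle with vertices $x,y,z$ and sides at most $2^nK$. Let
$u\in[y,z]$, say $u\in[p,z]$. Then
$$ \ip xzu\le\ip xzp\le\ip xzp+\ip xyp=d(x,p)-\ip yzx\le E\,. $$
Applying \eqref{E:bisect} to $u$ and $[x,z]$, we see that $u$ is within $2E$
of $[x,z]$. Thus the triangle is $(n+1)K$-slim. By triangulating, every
geodesic polygon with at most six sides and perimeter at most $2^{n+1}K$ is
$4(n+1)K$-slim.

Next let $T$ be any geodesic triangle, and let $\d$ be the least number for
which it is $\d$-slim. Assume that $\d>60K$. Label the vertices so that some
$u\in[y,z]$ has distance exactly $\d$ from $[x,y]\cup[x,z]$. Let $\pi$ be the
$1$-Lipschitz map from $T$ to its comparison tripod that is isometric on each
side.

We claim that the fibers of $\pi$ have diameter at most $6\d$. Two points of
a fiber have the form $v\in[o,a]$, $v'\in[o,b]$, where $o,a,b$ are the
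vertices in some order and $d(o,v)=d(o,v')=t\le t_*:=\ip abo$. If one of them
is within $\d$ of the side containing the other, then $d(v,v')\le2\d$.
Otherwise they are within $\d$ of points $p,p'\in[a,b]$, respectively. Then
$t_*\le d(o,p)\le t+\d$, and so
$$ d(p,p')=|d(a,p)+d(b,p')-d(a,b)|\le2\d+2(t_*-t)\le4\d\,. $$
The claim follows.

Take a closed ball about $\pi(u)$ in the tripod, of radius
$\varrho\in(4\d,5\d)$ different from the distance to the branch point. Its
preimage consists of subsegments of two or three sides of $T$, each of length
at most $10\d$. Each end of the ball is either a leaf of the tripod, where
two of these subsegments meet, or a point at distance $\varrho$ from
$\pi(u)$. In the latter case, join the two points of its fiber by a geodesic.
This geodesic has length at most $6\d$, and its distance from $u$ is at least
$\varrho-3\d>\d$. We obtain a polygon with at most six sides and perimeter at
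most $60\d$, in which $u$ has distance at least $\d$ from all the other
sides. Taking $n=\lceil\log_2(30\d/K)\rceil$, we get
$$ \d/K\le4\bigl(\log_2(30\d/K)+2\bigr)\,, $$
which is false for $\d/K>60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
For $\k=-1$, the median $\mu$ satisfies
$\cosh\mu\,\cosh(\ell/2)=(\cosh a+\cosh b)/2$, so
$\exp(\mu+\ell/2)\le4\exp(a\vee b)$. By scaling,
$$ \med_\k(a,b,\ell)\le(a\vee b)-\ell/2+\log4/\sqrt{-\k}\,, $$
and this also holds for $\k=-\infty$. If $X$ is very weak $C$-rCAT$(\k;*)$,
then by Lemma~\ref{L:mid} the space $X^\omega$ satisfies \eqref{E:MK} with
$K=2C+\log4/\sqrt{-\k}$. By Theorem~\ref{T:hyp}, $X^\omega$ and its subspace
$X$ are hyperbolic with the stated constant. The very weak starred class
contains the other five, and Theorem~\ref{T:known}(a) closes the circle.
\end{proof}

\section{Rough CAT(0) and good geodesics}\label{S:good}

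From now on $\k=0$, and geodesics are parametrized on $[0,1]$ with constant
speed. In this section we prove the square root bound, and then prepare three
tools for the examples. The following estimate plays the role of
\cite[Lemma~3.12]{BF1}.

\begin{lem}\label{L:short}
Let $u\in[y,z]_h$, where $h\le1/(1\vee d(y,z))$. If $(1-s)\bar y+s\bar z$ is
a comparison point for $u$, then $\D_s(u;y,z)^2\le2$.
\end{lem}

\begin{proof}
With $\ell=d(y,z)$ we have $d(u,y)\le s\ell+h$ and $d(u,z)\le(1-s)\ell+h$. So
\eqref{E:Delta} gives $\D_s(u;y,z)^2\le4s(1-s)\ell h+h^2\le2$.
\end{proof}

\begin{thm}\label{T:sqrt}
The upper bound in Theorem~\ref{T:main}(c) holds.
\end{thm}

\begin{proof}
We use the standard passage from approximate midpoint convexity to
approximate convexity; compare \cite{NN}. Let $\g$ be a geodesic from $y$ to
$z$ in $X^\omega$ that stays within distance $R$ of $x$, and put
$f(s)=d(x,\g(s))^2-\D_s(x;y,z)^2$. Lemma~\ref{L:mid}, applied to
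$\g|_{[s-t,s+t]}$, gives
$$ f(s)\le\tfrac12\bigl(f(s-t)+f(s+t)\bigr)+4CR\,. $$
Let $s$ maximize $f$ and take $t=s\wedge(1-s)$. Since $f(0)=f(1)=0$, we get
$\max f\le\frac12\max f+4CR$. Hence
\begin{equation}\label{E:squared}
d(x,\g(s))^2\le\D_s(x;y,z)^2+8CR\,,\qquad 0\le s\le1\,.
\end{equation}

Now let $u\in[x,y]_h$ and $v\in[x,z]_h$ lie on $T$, with comparison points
$\bar u=(1-s)\bar x+s\bar y$ and $\bar v=(1-t)\bar x+t\bar z$. Let $u'$ and
$v'$ be the points with parameters $s$ and $t$ on geodesics $[x,y]$ and
$[x,z]$ in $X^\omega$. By Lemma~\ref{L:short} and \eqref{E:squared} with
$R=D+1$, both $d(u,u')^2$ and $d(v,v')^2$ are at most $8(C+1)(D+1)$. Two more
applications of \eqref{E:squared}, with $R=2D$, give
$d(u',z)^2\le|\bar u-\bar z|^2+16CD$ and then
$$ d(u',v')^2\le\D_t(u';x,z)^2+16CD\le|\bar u-\bar v|^2+32CD\,. $$
Since $2\sqrt8+\sqrt{32}<12$, the result follows.
\end{proof}

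\begin{defn}
A geodesic $\g$ from $y$ to $z$ in $X$ is \emph{$C$-good at $s$} if
\begin{equation}\label{E:good}
d(x,\g(s))\le\D_s(x;y,z)+C
\end{equation}
for every $x\in X$.
\end{defn}

As in \cite[Theorem~4.2]{BF1}, one such geodesic controls all short segments
with the same endpoints.

\begin{lem}\label{L:good}
If every pair of points of $X$ is joined by a geodesic that is $C$-good at
every $s$, then $X$ is weak $(2C+2)$-rCAT$(0)$. If every pair is joined by a
geodesic that is $C$-good at $1/2$, then $X$ is very weak
$(2C+2)$-rCAT$(0)$.
\end{lem}

\begin{proof}
Let $u$ and $s$ be as in Lemma~\ref{L:short}, and let $\g$ from $y$ to $z$ be
$C$-good at $s$. Then $d(u,\g(s))\le\sqrt2+C$, and so
$d(x,u)\le\D_s(x;y,z)+2C+\sqrt2$ for all $x$.
\end{proof}

We shall verify \eqref{E:good} by straightening $\g$ in the plane. In the
next lemma, $\ell,e,\D,\tau,\nu$ are the quantities in \eqref{E:Delta} and
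\eqref{E:taunu}, and bars denote the same quantities for the points
$\Psi x,\Psi y,\Psi z$ and the same $s$.

\begin{lem}\label{L:transfer}
Let $\g$ be a geodesic from $y$ to $z$. Suppose that $\Psi:X\to\R^2$ changes
every distance by at most $K$, maps $\g$ into the segment $[\Psi y,\Psi z]$,
and satisfies $\bar\ell\le\ell$. Then \eqref{E:good} holds with $C=18K$ for
each $x$ and $s$ such that either
\begin{enumerate}
\item $\bar\D\ge s(1-s)\bar\ell/2$, or
\item $e\ge(1-\eta)\bar e$ for some $\eta\in[0,1]$ with $\eta\bar\nu\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $\Psi\g(s)$ is within $2K$ of $(1-s)\Psi y+s\Psi z$, so
$d(x,\g(s))\le\bar\D+3K$. It therefore suffices to show that
$\D\ge\bar\D-15K$.

In case (b) we have $|\tau-\bar\tau|\le K$ and
$\nu\ge(1-\eta)\bar\nu\ge\bar\nu-K$, so $\D\ge\bar\D-2K$. In case (a), the
triangle inequality gives
$$ (1-s)|\Psi x-\Psi y|+s|\Psi x-\Psi z|\le\bar\D+2s(1-s)\bar\ell\,. $$
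Using \eqref{E:Delta}, we deduce that
$$ \D^2\ge\bar\D^2-2K\bar\D-6Ks(1-s)\bar\ell-K^2
       \ge\bar\D^2-14K\bar\D-K^2\,. $$
The last expression is at least $(\bar\D-15K)^2$ if $\bar\D\ge15K$, and there
is nothing to prove otherwise.
\end{proof}

Our last tool assembles a sequence of examples into one space. Gluing moves
the midpoints of geodesics, which explains the extra hypothesis in (b). The
computation is a form of Alexandrov's lemma.

\begin{lem}\label{L:glue}
Let $Z$ be obtained from the ray $[0,\infty)$ by attaching geodesic spaces
$X_n$, indexed by a set of positive integers, where a point $o_n\in X_n$ is
identified with $n$.
\begin{enumerate}
\item Suppose that every pair of points of each $X_n$ is joined by a geodesic
that is $C$-good in $X_n$ at every $s$. Then the same is true in $Z$.
\item Suppose that every pair of points of each $X_n$ is joined by a geodesic
that is $C$-good in $X_n$ at $1/2$, and that from every point of $X_n$ there
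is a geodesic to $o_n$ that is $C$-good in $X_n$ at every $s\ge1/2$. Then
every pair of points of $Z$ is joined by a geodesic that is $C$-good at
$1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the ray and the spaces $X_n$ the \emph{pieces}. Join $y\ne z$ by a
geodesic $\g$ made of segments of the ray and of the geodesics provided by
the hypothesis. In (b), use the first kind if $y,z$ lie in the same $X_n$,
and the second kind otherwise. Let $u=\g(s)$, with $s=1/2$ in (b). Choose a
piece $Y$ that meets $\g$ in a nondegenerate segment $[y',z']$ containing
$u$, and let $s'$ be the parameter of $u$ on this segment. Then $[y',z']$ is
$C$-good in $Y$ at $s'$. Indeed, if a geodesic of the second kind is used in
(b), then $u$ lies in the half of it nearer to $o_n$.

Let $x\in Z$, and let $x'$ be the point of $Y$ nearest to $x$. If $x'=y'$,
then $d(x,u)=d(x,z)-d(u,z)\le\D_s(x;y,z)$. The case $x'=z'$ is symmetric.

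Otherwise $d(x,y)=d(x,y')+d(y',y)$ and $d(x,z)=d(x,z')+d(z',z)$. Put
$A=d(y,u)$, $B=d(u,z)$, $\alpha=d(x,y)-A$, and $\beta=d(x,z)-B$. Then
\eqref{E:Delta} becomes
$$ \D_s(x;y,z)^2=\alpha^2+\frac A{A+B}\,(\alpha+\beta)(2B+\beta-\alpha)\,, $$
and both factors in parentheses are nonnegative by the triangle inequality.
Replacing $y$ by $y'$ does not increase $A$, and leaves $B,\alpha,\beta$
unchanged. Arguing in the same way for $z$, we get
$\D_s(x;y,z)\ge\D_{s'}(x;y',z')$.

Finally, put $c=d(x,x')$ and $\D'=\D_{s'}(x';y',z')$. Since
$\D'\le(1-s')d(x',y')+s'd(x',z')$, formula \eqref{E:Delta} gives
$\D_{s'}(x;y',z')^2\ge(\D'+c)^2$. Thus
$d(x,u)=c+d(x',u)\le c+\D'+C\le\D_s(x;y,z)+C$.
\end{proof}

\section{Examples}\label{S:examples}

Fix an integer $r\ge20$ and $\theta\in\{0,1\}$, and write $\e=1/r$. We define
a metric on the rectangle $X^\theta_r=R_-\cup R_+$, where
$$ R_-=[-r^2,0]\times[0,r]\,,\qquad R_+=[0,10r^2]\times[0,r]\,. $$
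Let $I=R_-\cap R_+$. Subscripts $1$ and $2$ denote coordinates. Consider the
norms
$$ N_-(w)=4\e\,(|w_2|\vee\e|w_1|)\,,\qquad
   N_+(w)=2\e\int_{-1}^1|w_2-t\e w_1|\,dt\,. $$
Both lie between $4\e|w_2|$ and $4\e|w_2|+4\e^2|w_1|$, and both equal
$4\e|w_2|$ when $|w_2|\ge\e|w_1|$. They differ on small slopes:
\begin{equation}\label{E:slopes}
N_-(1,\s)=4\e^2\,,\qquad N_+(1,\s)=2\s^2+2\e^2\,,\qquad|\s|\le\e\,.
\end{equation}
This difference causes the refraction. The lens, which is present only for
$\theta=1$, is given by
$$ \psi(p)=\theta\,\frac{\e^2}8\,(\chi(p)\wedge r)^2\,,\qquad
   \chi(p)=p_2+\frac\e2\,|p_1|\,. $$
For $p,q\in R_\pm$, put
$$ P_\pm(p,q)=N_\pm(p-q)+|\psi(p)-\psi(q)|\,,\qquad
   d_\pm(p,q)=|p-q|+P_\pm(p,q)\,. $$
The function $\psi$ is monotone along every line segment in $R_\pm$, so line
segments are geodesics for the metric $d_\pm$. The metrics $d_-$ and $d_+$
agree on $I$. Let $d$ be the metric obtained by gluing them. It restricts to
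$d_\pm$ on $R_\pm$, and
$$ d(y,z)=\min_{q\in I}\,\bigl(d_-(y,q)+d_+(q,z)\bigr)\,,\qquad
   y\in R_-\,,\ z\in R_+\,. $$
Thus $X^\theta_r$ is a compact geodesic space. Let $P$ be the metric obtained
by gluing $P_-$ and $P_+$ in the same way. We have
\begin{equation}\label{E:rough}
|p-q|+P(p,q)\le d(p,q)\le|p-q|+49\,.
\end{equation}
For the upper bound, note that along the line segment from $p$ to $q$ the
norms $N_\pm$ contribute at most $4+44$, and $\psi$ contributes at most
$1/4$.

\begin{prop}\label{P:good}
Let $y,z\in X^\theta_r$ with $y_1\le z_1$. There is a geodesic from $y$ to
$z$ that is $1350$-good at every $s\in[0,1]$ if $\theta=0$, and at every
$s\in[1/2,1]$ if $\theta=1$.
\end{prop}

Before proving this, we study the geodesics that are refracted. Suppose that
\begin{equation}\label{E:flat}
y_1<0<z_1\qquad\text{and}\qquad|z_2-y_2|<\e(z_1-y_1)\,.
\end{equation}
Put $a=-y_1$, $b=z_1$, $F_\pm(w)=|w|+N_\pm(w)$, and $f_\pm(\s)=F_\pm(1,\s)$.
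The broken line from $y$ to $z$ through $(0,t)$ has length
\begin{equation}\label{E:J}
J(t)=a\,f_-\Bigl(\frac{t-y_2}a\Bigr)+b\,f_+\Bigl(\frac{z_2-t}b\Bigr)+W(t)\,,
\end{equation}
where
$$ W(t)=|\psi(y)-\theta\e^2t^2/8|+|\psi(z)-\theta\e^2t^2/8|\,. $$
Let $t_0$ minimize $J$ on $[0,r]$, and let $\g$ be the corresponding
geodesic. Its two slopes are $\s_-=(t_0-y_2)/a$ and $\s_+=(z_2-t_0)/b$. The
following lemma is a version of Snell's law.

\begin{lem}\label{L:snell}
We have $|\s_\pm|\le2\e$. There are subgradients $\mu_\pm$ of the convex
functions $f_\pm$ at $\s_\pm$ such that
\begin{equation}\label{E:snell}
(\mu_--\mu_+)(t-t_0)+W(t)-W(t_0)\ge-\la(t-t_0)^2\,,\qquad0\le t\le r\,,
\end{equation}
where $\la=\e^2/4$ if $\theta=1$ and $|\s_+|\le\e/2$, and $\la=0$ otherwise.
\end{lem}

\begin{proof}
For a constant $c$ and $\phi(t)=\theta\e^2t^2/8$, the function
$|c-\phi|+\phi=c\vee(2\phi-c)$ is convex. Hence
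$\widetilde W(t)=W(t)+\theta\e^2(t-t_0)^2/4$ is convex on $\R$. Its
subgradients at $t_0$ have absolute value at most $2\phi'(r)\le\e/2$. The
point $t_0$ minimizes the convex function $J-W+\widetilde W$ on $[0,r]$. So
there are subgradients $\mu_\pm$ as in the statement, and a subgradient
$\zeta$ of $\widetilde W$ at $t_0$, such that
\begin{equation}\label{E:first}
(\mu_--\mu_++\zeta)(t-t_0)\ge0\,,\qquad0\le t\le r\,.
\end{equation}
This gives \eqref{E:snell} with $\theta\e^2/4$ in place of $\la$. It also
shows that
\begin{equation}\label{E:jump}
\mu_+\le\mu_-+\e/2\ \text{ if }t_0<r\,,\qquad
\mu_-\le\mu_++\e/2\ \text{ if }t_0>0\,.
\end{equation}
Note that $t_0<r$ if $\s_+>0$ or $\s_-<0$, and that $t_0>0$ if $\s_+<0$ or
$\s_->0$.

Write $\mu_\pm=\s_\pm/\sqrt{1+\s_\pm^2}+n_\pm$, where $n_\pm$ is a
subgradient of $N_\pm(1,\cdot)$ at $\s_\pm$. By \eqref{E:slopes}, $n_-=0$ and
$n_+=4\s_+$ when the relevant slope lies in $(-\e,\e)$. Also $n_\pm=\pm4\e$,
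with the sign of the slope, when the slope lies outside $[-\e,\e]$.

If $\s_+>\e/2$, then $\mu_+>2\e$. So $\mu_->3\e/2$ by \eqref{E:jump}, which
forces $\s_-\ge\e$. In the same way, $\s_+<-\e/2$ forces $\s_-\le-\e$. By
\eqref{E:flat}, some convex combination of $\s_-$ and $\s_+$ lies in
$(-\e,\e)$. It follows that $|\s_+|<\e$, and hence $|\mu_+|<5\e$. If
$|\s_-|>2\e$, then $\mu_-$ has the sign of $\s_-$ and $|\mu_-|>11\e/2$, which
contradicts \eqref{E:jump}. This proves the bounds on the slopes.

Finally suppose that $|\s_+|>\e/2$. We have seen that $\s_-$ then has the
same sign as $\s_+$ and that $|\s_-|\ge\e$. In particular $0<t_0<r$. Since
$$ \chi(y)-t_0=a(\e/2-\s_-)\,,\qquad\chi(z)-t_0=b(\e/2+\s_+)\,, $$
the number $t_0$ lies strictly between $\chi(y)$ and $\chi(z)$. So near
$t_0$, the function $W$ equals its global lower bound $|\psi(y)-\psi(z)|$.
Thus $\zeta=0$ and $W\ge W(t_0)$, and \eqref{E:first} gives \eqref{E:snell}
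with $\la=0$.
\end{proof}

As in the usual calibration argument of the calculus of variations, we now
subtract from $F_\pm$ its supporting linear function in the direction of
$\g$. For a vector $w$ with $w_1\ge0$, put $w^\pm=w_2-\s_\pm w_1$. Then
\begin{equation}\label{E:split}
F_\pm(w)=f_\pm(\s_\pm)\,w_1+\mu_\pm w^\pm+G_\pm(w)+M_\pm(w)\,,
\end{equation}
where, with $v_\pm$ the unit vector in the direction $(1,\s_\pm)$,
$$ G_\pm(w)=|w|-v_\pm\cdot w\,,\qquad
   M_\pm(w)=N_\pm(w)-N_\pm(1,\s_\pm)\,w_1-n_\pm w^\pm\,. $$
The functions $G_\pm$ and $M_\pm$ are nonnegative and subadditive, and they
vanish on positive multiples of $(1,\s_\pm)$. For $\alpha\ge0$, write
$g(\alpha,\beta)=\sqrt{\alpha^2+\beta^2}-\alpha$. This function is
nonincreasing in $\alpha$, and
\begin{equation}\label{E:g}
g(\alpha,\beta)\le\frac{\beta^2}{2\alpha}\,,\qquad
g(r^2,\beta)\ge\frac{\e^2\beta^2}3\quad\text{if }|\beta|\le r\,.
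\end{equation}

\begin{lem}\label{L:GM}
Let $w_1\ge0$.
\begin{enumerate}
\item $G_\pm(w)\ge(1-5\e)\,g(w_1,w^\pm)$.
\item If $|\s_+|\le\e/2$, $|w^+|\le r$, and $L\ge w_1\vee2r^2$, then
$M_+(w)\ge2(w^+)^2/L$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we drop the signs from $G,v,\s$, and put $\beta=w^\pm$ and
$w'=(w_1,\beta)$. We may assume that $w\ne0$. We have
$$ G(w)\,(|w|+v\cdot w)=\frac{\beta^2}{1+\s^2}\,,\qquad
   g(w_1,\beta)\,(|w'|+w_1)=\beta^2\,. $$
Since $|\s|\le2\e$, we also have $|w|\le(1+2\e)|w'|$ and
$v\cdot w\le w_1+2\e|w|$. Thus $|w|+v\cdot w\le(1+2\e)^2(|w'|+w_1)$. Part (a)
follows because $(1+2\e)^{-2}(1+4\e^2)^{-1}\ge1-5\e$.

For (b), subadditivity gives $M_+(w)\ge M_+\bigl(w+(L-w_1)(1,\s_+)\bigr)$.
The new vector has first coordinate $L$ and slope $\s_++w^+/L\in[-\e,\e]$. By
\eqref{E:slopes}, the value of $M_+$ on it is $2(w^+)^2/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:good}]
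We apply Lemma~\ref{L:transfer} with $K=75$.

Suppose first that \eqref{E:flat} fails. We claim that the line segment from
$y$ to $z$ is a geodesic of length $|y-z|+P(y,z)$. This is clear if $y,z$
both lie in $R_-$ or both lie in $R_+$. Otherwise
$|z_2-y_2|\ge\e|z_1-y_1|$, so $\chi$ and $\psi$ are monotone along the
segment. Its length is then
$$ |y-z|+4\e|z_2-y_2|+|\psi(z)-\psi(y)|\le|y-z|+P(y,z)\,, $$
and the claim follows from \eqref{E:rough}. Let $\Psi$ be the identity map.
By \eqref{E:rough} and the triangle inequality for $P$, we have $e\ge\bar e$
for every $x$. So Lemma~\ref{L:transfer}(b) applies with $\eta=0$.

Now assume \eqref{E:flat}, and let $\g$ be as above. Define
$$ \Psi(p)=(p_1,\ p_2-t_0-\s_\pm p_1)\,,\qquad p\in R_\pm\,. $$
This maps $\g$ onto the segment from $(-a,0)$ to $(b,0)$, so
$\bar\ell=a+b\le\ell$. For any two points $p,q$, the map $\Psi$ changes
$p_2-q_2$ by at most $2\e|p_1-q_1|\le22r$. It therefore changes $|p-q|^2$ by
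at most $48|p_1-q_1|$, and $|p-q|$ by at most $24$. By \eqref{E:rough}, it
changes $d$ by at most $K$.

Fix $x$ and $s$. By Lemma~\ref{L:transfer}(a), we may assume that
$\bar\D<s(1-s)\bar\ell/2$. Then
\begin{equation}\label{E:near}
x_1-y_1>s\bar\ell/2\,,\qquad z_1-x_1>(1-s)\bar\ell/2\,.
\end{equation}
Write $\Psi x=(x_1,\rho)$. As $\rho$ is the height of $x$ above a point of
$\g$, we have $|\rho|\le r$. By \eqref{E:g} and \eqref{E:near},
$$ \bar e=g(x_1-y_1,\rho)+g(z_1-x_1,\rho)\le\frac{\rho^2}{s(1-s)\bar\ell}\,. $$
Also $\bar e\le2\bar\D\le\bar\ell$, so $\bar\nu^2\le3\rho^2$ and
$5\e\bar\nu\le10$. By Lemma~\ref{L:transfer}(b), it remains to prove that
\begin{equation}\label{E:goal}
e\ge(1-5\e)\,\bar e\,.
\end{equation}

Join $y$ to $x$ and $x$ to $z$ by geodesics, one a line segment and the other
broken at a point $q=(0,t)$ of $I$. Together they form a path of three line
segments, possibly degenerate. Those before $q$ lie in $R_-$ and those after
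$q$ lie in $R_+$. Their displacement vectors $w(1),w(2),w(3)$ have
nonnegative first coordinates. Put $\xi=t-t_0$.

The contribution of $\psi$ to the length of this path is at least $W(t)$. The
linear terms in \eqref{E:split} add up to
$a f_-(\s_-)+b f_+(\s_+)+(\mu_--\mu_+)\xi$. Subtracting $\ell=J(t_0)$ and
using \eqref{E:snell}, we obtain
\begin{equation}\label{E:excess}
e\ge\sum_{j=1}^3G_\pm(w(j))+\sum_{j=1}^3M_\pm(w(j))-\la\xi^2\,,
\end{equation}
where each sign is that of the rectangle containing the segment. By
Lemma~\ref{L:GM}(a), the first sum is at least $1-5\e$ times the amount by
which the Euclidean length of the $\Psi$-image of the path exceeds $a+b$.
This image passes through $\Psi x$, so the first sum is at least
$(1-5\e)\bar e$. Thus \eqref{E:goal} holds if $\la=0$, and in particular
whenever $\theta=0$.

We are left with $\theta=1$, $|\s_+|\le\e/2$, and $\la=\e^2/4$. If
$b\le8r^2$, then subadditivity and Lemma~\ref{L:GM}(b) show that the second
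sum in \eqref{E:excess} is at least
$$ M_+(z-q)\ge2\xi^2/(8r^2)=\la\xi^2\,, $$
and \eqref{E:goal} follows again.

Finally suppose that $b>8r^2$. Only here do we use the assumption $s\ge1/2$.
By \eqref{E:near}, $x_1-y_1>\bar\ell/4>a$. So $x_1>0$, and hence $w(1)=q-y$
and $w(3)=z-x$. Lemma~\ref{L:GM}, with $L=\bar\ell$ in part (b), and
\eqref{E:g} give
\begin{align*}
G_-(w(1))&\ge(1-5\e)\,g(r^2,\xi)\ge\tfrac34\cdot\e^2\xi^2/3=\la\xi^2\,,\\
M_+(w(3))&\ge2\rho^2/\bar\ell\ge g(x_1-y_1,\rho)\,,\\
G_+(w(3))&\ge(1-5\e)\,g(z_1-x_1,\rho)\,.
\end{align*}
Inserting these three estimates in \eqref{E:excess} proves \eqref{E:goal}.
\end{proof}

We next exhibit the triangles with large defects. Formula \eqref{E:J} is
valid whenever the two endpoints lie on opposite sides of $I$. All constants
implied by $O(\cdot)$ are absolute.

\begin{exa}\label{X:refract}
In $X^0_r$, let $x=(-r^2,0)$, $y=(r^2,0)$, and $z=(r^2,r)$. The horizontal
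segment from $x$ to $y$ is a geodesic, since $f_\pm$ are least at $0$. It
contains $u=(0,0)$. For the pair $x,z$, formulas \eqref{E:slopes} and
\eqref{E:J} give
$$ J'(t)\le\e^2t-4\e^2(r-t)<0\,,\qquad0\le t<4r/5\,. $$
So a geodesic from $x$ to $z$ meets $I$ at a point $v$ with
$d(u,v)\ge4r/5$.

By \eqref{E:rough}, each of $d(x,u)$, $d(u,y)$, $d(x,v)$, and $d(v,z)$ equals
$r^2+O(1)$. Hence $\bar u$ and $\bar v$ are within $O(1)$ of the midpoints of
their sides, and $|\bar u-\bar v|=d(y,z)/2+O(1)=r/2+O(1)$. The triangle
therefore has a defect of at least $3r/10-O(1)$.
\end{exa}

\begin{exa}\label{X:lens}
In $X^1_r$, let $y=(-r^2,0)$, $z=(10r^2,0)$, $x=(0,r/2)$, and $u=(0,0)$. Then
$\psi(y)=1/32$ and $\psi(z)=1/8$. So $W(t)-W(0)\ge-\e^2t^2/4$, with equality
for $0\le t\le r/2$. By \eqref{E:slopes},
$$ J(t)-J(0)\ge g(r^2,t)+g(10r^2,t)+\frac{\e^2t^2}5-\frac{\e^2t^2}4\,,
   \qquad0\le t\le r\,, $$
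again with equality for $t\le r/2$. The right side is nonnegative by
\eqref{E:g}, so the horizontal segment from $y$ to $z$ is a geodesic. Since
$x\in I$, its excess is
$$ e=J(r/2)-J(0)\le\Bigl(\frac12+\frac1{20}+\frac15-\frac14\Bigr)\frac14
    =\frac18\,. $$
By \eqref{E:rough}, both $d(x,y)$ and $d(u,y)$ equal $r^2+O(1)$, and both
$d(x,z)$ and $d(u,z)$ equal $10r^2+O(1)$. Taking $s=d(y,u)/d(y,z)$ in
\eqref{E:taunu}, we get $\tau=O(1)$ and $s(1-s)\ell=10r^2/11+O(1)$. Thus
$$ \D_s(x;y,z)^2\le5r^2/22+O(1)\,,\qquad\text{whereas}\quad d(x,u)\ge r/2\,. $$
Since $1/2-\sqrt{5/22}>1/50$, the defect for the vertex $x$ and the point $u$
exceeds $r/50$ when $r$ is large.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{T:main}(b) and the lower bounds in (c)]
Form $Z^\theta$ by attaching each $X^\theta_r$, $r\ge20$, to the ray
$[0,\infty)$, identifying $o_r=(10r^2,0)$ with $r$. This space is geodesic.
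It is proper, because a bounded set meets only finitely many of the compact
spaces $X^\theta_r$. If the rectangles are given their Euclidean metrics
instead, the same construction yields a CAT(0) space \cite[II.11]{BrH}, and
by \eqref{E:rough} no distance changes by more than $98$.

The point $o_r$ has the largest first coordinate in $X^\theta_r$. So
Proposition~\ref{P:good} supplies the hypotheses of Lemma~\ref{L:glue}(a) for
$\theta=0$, and those of Lemma~\ref{L:glue}(b) for $\theta=1$. By
Lemma~\ref{L:good}, $Z^0$ is weak rCAT(0) and $Z^1$ is very weak rCAT(0).

Each $X^\theta_r$ is isometrically embedded in $Z^\theta$. For large $r$, the
geodesic triangles of Examples~\ref{X:refract} and \ref{X:lens} have sides at
most $12r^2$ and a defect at least $r/50$. Taking
$r=\lfloor\sqrt{D/12}\rfloor$ gives the lower bounds in (c). In particular,
$Z^0$ is not rCAT$(0;*)$ and $Z^1$ is not weak rCAT$(0;*)$.
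\end{proof}

\begin{rem}
The dependence on $C$ in Theorem~\ref{T:main}(c) also has the right order.
Multiplying the metric of $Z^\theta$ by $\Lambda\ge1$ gives a space that is
weak or very weak rCAT(0) with constant $O(\Lambda)$, by Lemma~\ref{L:good}.
For large $D$, it has triangles of size at most $D$ with a defect at least
$\sqrt{\Lambda D}/200$.
\end{rem}

\begin{rem}
In Example~\ref{X:refract}, two geodesics with a common origin have endpoints
at distance $r+4$, but midpoints at distance at least $4r/5-O(1)$. Hence the
rough convexity of the metric in rCAT(0) spaces \cite[Lemma~4.7]{BF1} does
not extend to weak rCAT(0) spaces, although rough uniqueness of geodesics
does \cite[Theorem~4.2]{BF1}.
\end{rem}

\begin{thebibliography}{DMS}

\bibitem[BrH]{BrH} M.R. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, Berlin, 1999.

\bibitem[BK]{BK} M. Bucher and A. Karlsson, \emph{On the definition of bolic
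spaces}, Expo. Math. \textbf{20} (2002), 269--277.

\bibitem[BF1]{BF1} S.M. Buckley and K. Falk, \emph{Rough CAT(0) spaces},
arXiv:1104.1947.

\bibitem[BF2]{BF2} S.M. Buckley and K. Falk, \emph{The boundary at infinity
of a rough CAT(0) space}, arXiv:1209.6557.

\bibitem[BHn]{BHn} S.M. Buckley and B. Hanson, \emph{The $n$-point condition
and rough CAT(0)}, Anal. Geom. Metr. Spaces \textbf{1} (2013), 58--68;
arXiv:1210.7262.

\bibitem[CN]{CN} I. Chatterji and G.A. Niblo, \emph{A characterization of
hyperbolic spaces}, arXiv:math/0410035.

\bibitem[DMS]{DMS} M.G. Durham, Y. Minsky, and A. Sisto,
\emph{Asymptotically CAT(0) metrics, Z-structures, and the Farrell--Jones
Conjecture}, arXiv:2504.17048.

\bibitem[FS]{FS} R. Frigerio and A. Sisto, \emph{Characterizing hyperbolic
spaces and real trees}, arXiv:0810.1526.

\bibitem[Kar]{Kar} A. Kar, \emph{Asymptotically CAT(0) groups},
arXiv:0810.4046.

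\bibitem[KS]{KS} G. Kasparov and G. Skandalis, \emph{Groups acting properly
on ``bolic'' spaces and the Novikov conjecture}, Ann. of Math. \textbf{158}
(2003), 165--206.

\bibitem[NN]{NN} C.T. Ng and K. Nikodem, \emph{On approximately convex
functions}, Proc. Amer. Math. Soc. \textbf{118} (1993), 103--108.

\bibitem[T]{T} T. Toyoda, \emph{A non-geodesic analogue of Reshetnyak's
majorization theorem}, Anal. Geom. Metr. Spaces \textbf{11} (2023).

\bibitem[W]{W} S. Wenger, \emph{Characterizations of metric trees and Gromov
hyperbolic spaces}, arXiv:math/0603539.

\end{thebibliography}

\end{document}
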